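\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}\newcommand{\f}{\mathbf f}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\diag}{diag}
\newcommand{\case}[1]{\medbreak\noindent\textit{#1.}}
\newcommand{\topic}[1]{\medbreak\noindent\textbf{#1.}}

\begin{document}\parskip3pt
\title{\bf Anti-self-dual Lie groups\\ and $3\times3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract.} We give a short proof of De Smedt and Salamon's
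classification of left-invariant metrics with $W^+=0$ and $W^-\ne0$ on Lie
groups of dimension four. It uses neither a list of Lie algebras nor a
computer.

\section*{Introduction}

Consider an oriented 4-dimensional Lie group $G$, with Lie algebra $\g$ and a
left-invariant Riemannian metric $g$. Its curvature can be regarded as an
endomorphism of
\[\Lambda^2\g=\Lambda^+\oplus\Lambda^-,\]
the summands being the eigenspaces of the Hodge star. The trace-free parts of
the two diagonal blocks are the halves $W^\pm$ of the Weyl tensor, and $g$ is
\textit{anti-self-dual} when $W^+=0$. This condition imposes five quadratic
equations on the structure constants, in addition to the Jacobi identity.

De Smedt and Salamon \cite{DS} found all the solutions with $W^-\ne0$. They
reduce the problem to six entries in a table of solvable Lie algebras, and
solve three polynomial systems with Maple. A later treatment by Gladunova,
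Rodionov and Slavskii \cite{GRS} rests on Mubarakzyanov's classification of
4-dimensional Lie algebras. The wider class of Bach-flat metrics is analysed in
\cite{CGGGV}, one type of algebra at a time, with the help of Gr\"obner bases.

The proof below depends on a formula valid for all $\g$ at once. In \S2, the
bracket is encoded in two symmetric $3\times3$ matrices $S,N$ and a
skew-symmetric one $A$. It turns out that $S$ and $N$ enter $W^+$ only through
their sum:
\[W^+=\bigl(2Q^2-(\tr Q)Q\bigr)_0+[Q,A],\qquad Q=S+N,\]
where the subscript denotes the trace-free part. In an eigenbasis of $Q$ the
first term is diagonal and the second has zero diagonal, so $W^+=0$ can be
solved by inspection. The Jacobi identity is imposed only afterwards, in \S3,
and a few lines then suffice for each value of the rank of $N$.

\section{Summary of results}

We keep the notation of \cite{DS} for the examples. Given $\lambda\in\R$, the
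Lie algebra $\g_\lambda$ has a positively oriented basis
$(\f_1,\f_2,\f_3,\f_4)$ whose non-zero brackets are
\begin{equation}\label{model}
\begin{aligned}
{}[\f_1,\f_2]&=\f_2-\lambda\f_3,\qquad&[\f_1,\f_4]&=2\f_4,\\
[\f_1,\f_3]&=\lambda\f_2+\f_3,&[\f_2,\f_3]&=-\f_4.
\end{aligned}
\end{equation}
For $k>0$, the associated simply-connected group $G_\lambda$ carries the metric
\[g_k=k^2\f^1\otimes\f^1+\f^2\otimes\f^2+\f^3\otimes\f^3+\f^4\otimes\f^4,\]
where $(\f^i)$ is the dual basis. The result to be proved is
\cite[Theorem~1.6]{DS}:

\begin{theorem}\label{main}
Suppose that a left-invariant Riemannian metric $g$ on an oriented
4-dimensional Lie group has $W^+=0$ and $W^-\ne0$. Then, for some
$\lambda\geqslant0$, there is a Lie algebra isomorphism $\g\to\g_\lambda$ that
carries a constant multiple of $g$ to $g_1$ or $g_2$. In particular, $g$ is
locally homothetic to one of these two metrics.
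\end{theorem}

The following complement, also due to \cite{DS}, shows that both metrics occur
and that $\lambda$ does not affect them. We include a proof in \S4.

\begin{proposition}\label{converse}
The local isometry class of $(G_\lambda,g_k)$ is independent of $\lambda$. The
metric $g_k$ has $W^-\ne0$ for all $k>0$, and has $W^+=0$ precisely for $k=1,2$.
\end{proposition}

The metric $g_1$ is the hyperhermitian one of Barberis \cite{Bar}, and $g_2$ is
that of the complex hyperbolic plane. In our approach they correspond to the
two possible spectra of $Q$, namely $(q,q,q)$ and $(q,q,0)$.

Several ingredients are borrowed. Writing $\g$ as an extension of a
3-dimensional unimodular algebra is standard, and is the starting point of
\cite{CGGGV}. The operator $N$ is Milnor's \cite[\S4]{Mil}. Taking the
connection on $\Lambda^+$ as the unknown is familiar from anti-self-dual
metrics of cohomogeneity one, where it leads to differential equations of
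Darboux--Halphen type \cite{Tod,Hit}; our formula for $W^+$ is an algebraic
counterpart of these. For diagonal extensions of the Heisenberg algebra,
$W^\pm$ has been computed directly in examples in \cite{AGS,DKP}. The
contribution of this note is the uniform formula, and the argument of \S3 that
replaces the solution of polynomial systems. The only outside facts needed for
the theorem are the decomposition of curvature recalled above and elementary
Lie theory.

\section{Encoding Lie algebras}

\begin{lemma}
Every 4-dimensional real Lie algebra $\g$ has a unimodular ideal $\h$ of
dimension 3.
\end{lemma}

\begin{proof}
First, $[\g,\g]\ne\g$. This is clear if $\g$ is solvable. If not, a Levi factor
$\mathfrak s$ has dimension 3, since there is no semisimple algebra of
dimension 1, 2 or 4. Being perfect, $\mathfrak s$ acts trivially on the
1-dimensional radical, and so $[\g,\g]=\mathfrak s$.

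The linear form $\chi(x)=\tr\ad x$ vanishes on $[\g,\g]$. Hence there is a
hyperplane $\h$ with $[\g,\g]\subseteq\h\subseteq\ker\chi$. It is an ideal, and
$\tr(\ad x|_\h)=\chi(x)=0$ for $x\in\h$, because $\ad x$ maps $\g$ into $\h$.
\end{proof}

Fix such an ideal and a unit normal $\e_0$. Orient $\h$ so that
$\g=\R\e_0\oplus\h$ has the given orientation. Then $\h$ has a cross product,
and every endomorphism $M$ of $\h$ satisfies
\begin{equation}\label{cross}
Mx\times y+x\times My=(\tr M-M^\top)(x\times y),
\end{equation}
as one sees by taking the inner product with a third vector. Here and below,
scalars stand for multiples of the identity. Define endomorphisms $N,D,S,A$ of
$\h$ by
\[[x,y]=N(x\times y),\qquad[\e_0,x]=Dx,\qquad D=S+A,\]
with $S$ symmetric and $A$ skew-symmetric. In any positive orthonormal basis of
$\h$ we have $0=\tr(\ad\e_1|_\h)=\la N\e_3,\e_2\ra-\la N\e_2,\e_3\ra$, so $N$
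is symmetric.

The Jacobi identity requires $D$ to be a derivation of $\h$. By \eqref{cross},
this means that $DN=N(\tr D-D^\top)$, or equivalently
\begin{equation}\label{jac}
SN+NS=\tau N+[N,A],\qquad\tau=\tr S.
\end{equation}

To describe the curvature, identify $X\wedge Y\in\Lambda^2\g$ with the
skew-symmetric map $Z\mapsto\la X,Z\ra Y-\la Y,Z\ra X$, and put
$R(X\wedge Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Define
$*\colon\h\to\Lambda^2\h$ by $*(x\times y)=x\wedge y$, so that $*v$ kills
$\e_0$ and acts on $\h$ by $y\mapsto v\times y$. Consider the maps
\[\begin{aligned}
&\sigma\colon\h\to\Lambda^+,&&\sigma(v)=\e_0\wedge v+{*v},\\
&\pi\colon\Lambda^2\g\to\h,\qquad&&\pi(\e_0\wedge u+{*v})=u+v.
\end{aligned}\]
The first is an isomorphism, the second has kernel $\Lambda^-$, and
$\pi\sigma=2$. Thus $\pi R\sigma$ represents twice the $\Lambda^+$ block of
$R$. Constant factors being irrelevant here, we normalize $W^+$ to be
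$(\pi R\sigma)_0$. The same construction for the opposite orientation gives
$W^-$.

\begin{proposition}\label{weyl}
With $Q_\pm=S\pm N$, we have
\[W^\pm=\bigl(2Q_\pm^2-(\tr Q_\pm)Q_\pm\bigr)_0+[Q_\pm,A].\]
\end{proposition}

\begin{proof}
Reversing the orientation of $\h$ changes the sign of $N$ and leaves $S,A$
alone. It is therefore enough to treat $W^+$. Write $Q=Q_+$, and set
\[c=\tfrac12\tr N,\qquad L=c-N,\qquad P=L-S=c-Q.\]
Let $\alpha\in\h$ be the vector for which $Ay=\alpha\times y$. The Levi-Civita
connection is
\[\nabla_{\e_0}={*\alpha},\qquad\nabla_x={*(Lx)}-\e_0\wedge Sx\qquad(x\in\h).\]
Indeed, these operators are skew-symmetric, and the torsion vanishes because
\[\nabla_{\e_0}x-\nabla_x\e_0=Ax+Sx,\qquad
\nabla_xy-\nabla_yx=Lx\times y+x\times Ly=N(x\times y),\]
by the symmetry of $S$, by \eqref{cross}, and by $\tr L=c$. Hence
$\pi(\nabla_{\e_0})=\alpha$ and $\pi(\nabla_x)=Px$.

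The commutators in $\Lambda^2\g$ are
\[[*u,*v]=[\e_0\wedge u,\e_0\wedge v]={*(u\times v)},\qquad
[*u,\e_0\wedge v]=\e_0\wedge(u\times v),\]
so $\pi$ converts commutators into cross products. It follows that
\[\begin{aligned}
\pi R(\e_0\wedge v)&=\alpha\times Pv-PDv=(AP-PD)v,\\
\pi R(x\wedge y)&=Px\times Py-P[x,y]=(\adj P-PN)(x\times y),
\end{aligned}\]
where $\adj P$ is the adjugate of the symmetric matrix $P$. Adding these, with
$v=x\times y$, we obtain
\[\pi R\sigma=[A,P]-P(S+N)+\adj P=[Q,A]-PQ+\adj P.\]
Let $\equiv$ denote equality modulo scalars. The Cayley--Hamilton theorem gives
$\adj P\equiv P^2-(\tr P)P$, and therefore
\[\adj P-PQ\equiv P(P-Q-\tr P)=(c-Q)(\tr Q-2c-2Q)\equiv2Q^2-(\tr Q)Q.\]
Taking trace-free parts finishes the proof.
\end{proof}

\section{Proof of the theorem}

\begin{lemma}\label{crit}
For either choice of sign, $W^\pm=0$ if and only if $Q_\pm$ commutes with $A$
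and has spectrum $(q,q,q)$ or $(q,q,0)$ for some $q\in\R$.
\end{lemma}

\begin{proof}
Take an orthonormal basis in which $Q_\pm=\diag(q_1,q_2,q_3)$. The first term
in Proposition~\ref{weyl} is then diagonal, while $[Q_\pm,A]$ has zero
diagonal. So $W^\pm=0$ if and only if both terms vanish. The first does so when
the three numbers $2q_i^2-(q_1+q_2+q_3)q_i$ coincide, that is, when
\[(q_i-q_j)(q_i+q_j-q_l)=0\quad\text{whenever }\{i,j,l\}=\{1,2,3\}.\]
Both the stated spectra satisfy these equations. Conversely, if the $q_i$ are
not all equal then one of them, say $q_3$, differs from both the others. In
that case $q_1+q_3=q_2$ and $q_2+q_3=q_1$, whence $q_3=0$ and $q_1=q_2$.
\end{proof}

Assume from now on that $W^+=0$. By the lemma, $Q=S+N$ is semidefinite and
commutes with $A$. Choose a positive orthonormal basis $(\e_1,\e_2,\e_3)$ of
$\h$ in which $N=\diag(\nu_1,\nu_2,\nu_3)$. The entries of \eqref{jac} read
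\begin{gather}
S_{ii}=\tfrac12\tau\quad\text{if }\nu_i\ne0,\label{dg}\\
(\nu_i+\nu_j)S_{ij}=(\nu_i-\nu_j)A_{ij}\quad\text{if }i\ne j.\label{off}
\end{gather}
Multiply \eqref{off} by $S_{ij}=Q_{ji}$ and sum, to get
\begin{equation}\label{sq}
\sum_{i\ne j}(\nu_i+\nu_j)S_{ij}^2=\tr([N,A]Q)=\tr(N[A,Q])=0.
\end{equation}
We first show that $W^-=0$ unless $N$ has rank 1, by applying Lemma~\ref{crit}
to $Q_-$.

\case{Rank 0} Here $Q_-=Q$, so $W^-=0$.

\case{Rank 3} Summing \eqref{dg} gives $\tau=\frac32\tau$, so $\tau$ and all
the $S_{ii}$ vanish. The non-zero numbers $\nu_i=Q_{ii}$ have a common sign,
since $Q$ is semidefinite. Now \eqref{sq} forces $S=0$. Thus $Q_-=-Q$ and
$W^-=0$.

\case{Rank 2} Say $\nu_3=0$. By \eqref{dg}, $S_{11}=S_{22}=\frac12\tau$, and so
$Q_{33}=S_{33}=0$. Semidefiniteness gives $Q\e_3=0$, and then
$Q=\diag(q,q,0)$ by the lemma, possibly with $q=0$. Consequently $S=Q-N$ is
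diagonal, and \eqref{off} shows that $[N,A]=0$. The matrix
\[Q_-=Q-2N=2S-Q=\diag(\tau-q,\,\tau-q,\,0)\]
therefore commutes with $A$, and again $W^-=0$.

\case{Rank 1} Say $N=\diag(0,0,\nu)$ with $\nu\ne0$. Then \eqref{sq} gives
$S_{13}=S_{23}=0$, and \eqref{off} gives $A_{13}=A_{23}=0$. Rotate $\e_1,\e_2$
so as to diagonalize $S$. In view of \eqref{dg},
\[S=\diag(a,\,b,\,a+b),\qquad Q=\diag(a,\,b,\,a+b+\nu)\]
for some $a,b$. If $a\ne b$, the lemma requires that $\{a,b\}=\{q,0\}$ and that
the third eigenvalue of $Q$ be $q=a+b$. This contradicts $\nu\ne0$. So $a=b$,
and the third eigenvalue $2a+\nu$ equals $a$ or $0$. In other words,
\[\nu=-ka\quad\text{with}\quad k\in\{1,2\},\]
and in particular $a\ne0$. If we put $\lambda=A_{12}/a$, the non-zero brackets
are
\[\begin{aligned}
{}[\e_0,\e_1]&=a(\e_1-\lambda\e_2),\qquad&[\e_0,\e_3]&=2a\,\e_3,\\
[\e_0,\e_2]&=a(\lambda\e_1+\e_2),&[\e_1,\e_2]&=-ka\,\e_3.
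\end{aligned}\]
The basis
\[(\f_1,\f_2,\f_3,\f_4)=\frac1{ka}\,(k\e_0,\e_1,\e_2,\e_3)\]
satisfies \eqref{model}, and relative to it $(ka)^2g=g_k$. If $\lambda<0$, use
$(\f_1,\f_2,-\f_3,-\f_4)$ instead; this satisfies \eqref{model} with
$|\lambda|$ in place of $\lambda$ and defines the same metric.
Theorem~\ref{main} is proved.\qed

\section{Further properties}

\topic{The examples} To prove Proposition~\ref{converse}, take $\e_0=\f_1/k$
and $(\e_1,\e_2,\e_3)=(\f_2,\f_3,\f_4)$. Then
$Q_\pm=k^{-1}\diag(1,1,2\mp k)$, and $A$ generates rotations of the plane
spanned by $\e_1,\e_2$. The two commute, so Proposition~\ref{weyl} yields
\[W^\pm=\frac{(1\mp k)(2\mp k)}{3k^2}\,\diag(-1,-1,2),\]
in agreement with \cite[Proposition~1.5]{DS}. This gives the assertions about
$W^\pm$.

As for $\lambda$, write $\f^1=dt$ and $\varphi=\f^2+i\f^3$. The remaining
structure equations of $G_\lambda$ are
\[d\varphi=(i\lambda-1)\,\f^1\wedge\varphi,\qquad
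d\f^4=-2\,\f^1\wedge\f^4+\f^2\wedge\f^3.\]
Replacing $\varphi$ by $e^{-i\lambda t}\varphi$ changes neither $g_k$ nor
$\f^2\wedge\f^3$, and produces a coframe satisfying the same equations with
$\lambda=0$. Any coframe that satisfies the Maurer--Cartan equations of a Lie
group is locally the pull-back of its left-invariant coframe by a
diffeomorphism. Hence $(G_\lambda,g_k)$ is locally isometric to
$(G_0,g_k)$.\qed

\topic{Conformally flat metrics} The cases discarded in \S3 are exactly those
with $W=0$. On collecting them, we find that $g$ is conformally flat if and
only if, in a suitable orthonormal basis, one of the following holds for some
$s,\nu\in\R$:
\begin{itemize}\itemsep0pt
\item[(i)] $S=s$, $N=0$, and $A$ is arbitrary;
\item[(ii)] $S=0$, $N=\nu$, and $A$ is arbitrary;
\item[(iii)] $S=\diag(s,s,0)$, $N=\diag(\nu,\nu,0)$, and $A\e_3=0$.
\end{itemize}
Conformally flat Lie groups were classified by Maier \cite{Mai}, and the same
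argument thus covers the 4-dimensional case of that problem.

\topic{Algebras with centre} In \cite[Lemma~2.2]{DS}, algebras with non-zero
centre are excluded by means of the reflection in a central vector. That
reflection is an automorphism only if the vector is orthogonal to $[\g,\g]$.
The argument of \S3 makes no assumption on the centre, so it also deals with
the metrics for which this orthogonality fails.

\end{document}
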